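# Rigorous results on the phase diagram of a Ziff-Gulari-Barshad model with CO desorption and an Eley-Rideal step

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze the square-lattice Ziff-Gulari-Barshad model for CO oxidation with CO pressure $y$, CO desorption rate $k$, and Eley-Rideal probability $p$. Simulations have suggested that for $p=1$ a sharp poisoning transition survives only at or near $k=0$. We prove that at $k=0$ a sharp transition exists for every $p>0$: the lifetime of an $L\times L$ catalyst is at least $e^{L^2}$ at low CO pressure and $O(\ln L)$ at high pressure. The low-pressure CO coverage is of exact order $y^2/(y+\kappa)$, where $\kappa=k/(1-k)$. We also find an explicit region with a unique steady state and bounded fluctuations. For $p=1$ this region is $\kappa>4-5y$, so the critical desorption rate is at most $4/5$. Finally, on every finite lattice the peak susceptibility and the peak fourth-order cumulant tend to $L^2/4$ and $2/3$ as $k\to0$. Whether the critical desorption rate is exactly zero at $p=1$ remains open.

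## I. Introduction

The oxidation of CO on a metal surface is a standard testing ground for the theory of phase transitions far from equilibrium, and the conditions under which the catalyst stops working are also of practical importance. In the lattice model of Ziff, Gulari and Barshad (ZGB) [1], the only parameter is the fraction $y$ of CO in the gas. Simulations show a reactive window between a continuous O-poisoning transition at $y_1\approx0.39$ and a discontinuous CO-poisoning transition at $y_2\approx0.526$.

Two modifications bring the model closer to experiment. With CO desorption at rate $k$, the discontinuous transition becomes a coexistence curve ending at a critical point [2–4], which Chan and Rikvold located at $k_c=0.0371(2)$ [5]. With an Eley-Rideal (ER) step, in which a CO molecule that hits an adsorbed O removes it with probability $p$, the O-poisoned state disappears [6]. Buendía, Machado and Rikvold [7] combined the two. They concluded from simulations that $k_c$ decreases with $p$, and that for $p=1$ a sharp transition remains only at or near $k=0$. Their evidence was the fourth-order cumulant at $L=60$, together with a susceptibility peak at $k=0$ that grew like $L^{1.8}$ instead of $L^2$.

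Much less has been proved. Conditions for poisoning are known in models of this type [8,9]. A reactive phase has been established when the adsorbates are rapidly stirred [9], or when O$_2$ is replaced by a large polymer [10]. For the original ZGB rules, Durrett lists its existence as an open problem [11]. We know of no previous proof, for the model of Ref. [7], either that a transition exists or that desorption can remove it. In this work we prove both statements, with the rules of that model unchanged. We also compute exactly the $k\to0$ limit of the finite-size indicators used there.

Section II defines the model and derives two basic estimates. Section III A treats $k>0$, giving the low-pressure coverage (Theorem 1) and the region without a transition (Theorem 2). Section III B treats $k=0$, giving the sharp transition (Theorem 3) and the finite-size limit (Theorem 4). Section IV contains our conclusions.

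## II. Model and Method

The surface is $\mathbb Z^2$, or an $L\times L$ periodic lattice with $L\ge4$. We write $\eta(x)=-1,0,1$ when site $x$ holds CO, is vacant, or holds O. The reaction is instantaneous, so only *admissible* configurations occur, in which no CO is adjacent to an O. Throughout, $0<p\le1$, $0\le k<1$, and

$$b=\frac{1-y}{2},\qquad \kappa=\frac{k}{1-k}.$$

With $1/(1-k)$ Monte Carlo steps per site as the time unit, the algorithm of Ref. [7] corresponds to the following independent Poisson clocks.

- **Langmuir-Hinshelwood (LH) arrivals**, at rate $y$ per site. Each carries a uniformly random ordering of the four neighbors. If the site is vacant, the first O neighbor in the ordering is removed. If there is none, CO is deposited.
- **ER arrivals**, at rate $py$ per site. An O at the site is removed.
- **O$_2$ arrivals**, at rate $b$ per bond. Each carries an independent ordering for each end, and acts only if both ends are vacant. At each end, the first CO neighbor is removed. If there is none, O is deposited.
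- **Desorption marks**, at rate $\kappa$ per site. A CO at the site is removed.

We call LH and ER arrivals *CO arrivals*. A CO arrival lowers $\eta$ by at most one unit, at its own site or at a neighbor. The other clocks never lower $\eta$.

A bond is *clean* if neither end holds CO, and *empty* if both ends are vacant. Since CO is deposited only on a site with no O neighbor, the following holds.

**(F)** A clean bond can become unclean only through an LH arrival at one of its ends while it is empty.

A steady state is a stationary distribution $\mu$. In a steady state, the probability fluxes into and out of any local event are equal. In particular, if $A$ is entered from a disjoint event $A'$ at rate at least $r$, and is left at rate at most $r'$, then $r'\mu(A)\ge r\mu(A')$. Below, $c$ and $C$ are positive constants that may change from line to line but do not depend on $y,k,p,L$. Distances are graph distances.

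**Lemma 1.** *Let $y\le1/2$, let $\mu$ be a steady state, and let $J(e)$ be the flux at which the bond $e$ becomes unclean. If $e'$ is adjacent to $e$, then*

$$\mu(e\text{ empty})\le52y,\qquad J(e)\le104y^2,\qquad \mu(e'\text{ clean},\ e\text{ unclean})\le Cy. \tag{1}$$

*Proof.* Let $Q$ be the sum of $\eta$ over an end $x$ of $e$ and the four neighbors of $x$. An accepted O$_2$ arrival on $e$ raises $Q$ by at least one. Only CO arrivals at the 13 sites within distance two of $x$ can lower $Q$, and at each site they act at rate at most $y$. Hence $b\,\mu(e\text{ empty})\le13y$. Since $b\ge1/4$, this gives the first bound, and (F) gives the second.

Write $e=\{x,w\}$ and $e'=\{x,z\}$. On the event in the third bound, $w$ holds CO and $x$ is vacant. Split this event into $A_1$, where $x$ has a vacant neighbor, and its remainder $A_2$. On $A_1$, the bond $e$ becomes clean at rate at least $b/4+\kappa$, so

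$$(b/4+\kappa)\,\mu(A_1)\le J(e).$$

On $A_2$, the site $z$ holds O, so any LH arrival at $x$ leads into $A_1$. The event $A_1$ is left at rate at most $C+\kappa$. Therefore $y\mu(A_2)\le(C+\kappa)\mu(A_1)\le Cy^2$. ∎

## III. Results

We denote the coverages by $\theta_{\rm CO}$ and $\theta_{\rm O}$, and the CO$_2$ production rate per site by $R_{{\rm CO}_2}$. On a finite lattice, $m_n$ is the $n$th central moment of the CO coverage in the steady state. As in Ref. [7], the susceptibility and the cumulant are

$$\chi_L=L^2m_2,\qquad u_L=1-\frac{m_4}{3m_2^2}.$$

The finite-lattice steady state is unique for $y>0$, because CO arrivals can bring any configuration to the fully CO-covered one.

### A. Results for $k>0$

The simulations of Ref. [7] show a CO coverage that departs from zero as soon as $y>0$. Our first result gives the law of this onset.

**Theorem 1.** *There is $y_0>0$, independent of $k$ and $p$, such that for $0<y\le y_0$ and $k>0$ every translation-invariant steady state on $\mathbb Z^2$ satisfies*

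$$c\,p^4\,\frac{y^2}{y+\kappa}\le\theta_{\rm CO}\le C\,\frac{y^2}{y+\kappa},\qquad \theta_{\rm O}\ge\frac13,\qquad R_{{\rm CO}_2}\ge\frac{py}{3}. \tag{2}$$

The difficulty is uniformity as $k\to0$, since the balance equations alone do not exclude an almost poisoned surface. We use a block construction of the kind introduced by Bramson and Durrett [12]. The dynamics is not monotone, so we define the blocks through the clocks alone.

Let $y\le1/2$, $h=y^{-1/4}$ and $T=y^{-5/4}$. For a bond $e$, let $N(e)$ be the set of sites within distance two of $e$. The *star* of $e$ consists of $e$ and its six adjacent bonds. We call $(e,n)$ *good* if the following hold in the time slab $[nT,(n+1)T]$, and *bad* otherwise.

- **(G1)** The CO arrivals in $N(e)$ are more than $2h$ apart from each other and from the ends of the slab.
- **(G2)** In the interval of length $h$ before each such arrival, every bond of the star receives at least four O$_2$ arrivals.
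- **(G3)** For each labeling $e=\{x,z\}$ and each neighbor $w\ne z$ of $x$, some LH arrival at $x$ lists $z$ first and is followed in this way: the next O$_2$ arrival on the star comes within time $h$, falls on $e$, and lists $w$ first at $x$.

**Lemma 2.** *The pair $(e,n)$ is bad with probability at most $C\sqrt y$. If it is good and $e$ is clean at time $nT$, then $e$ is clean throughout the slab, and the whole star is clean at time $(n+1)T$.*

*Proof.* Condition (G1) fails with probability at most $C(y^2Th+yh)\le C\sqrt y$. The probability that (G1) holds and (G2) fails is at most $CyTh^3e^{-h/4}$. For (G3), cut the slab into $\lfloor1/(2y)\rfloor$ windows of length $2h$. Independently, each window contains the required sequence with probability at least $cyh$. So (G3) fails with probability at most $6e^{-ch}$. This proves the first statement.

Now assume $(e,n)$ is good. Suppose that a bond $f$ of the star is clean at time $s$, and that the next CO arrival in $N(e)$ occurs at time $t\ge s+h$. During $(s,t)$, the values of $\eta$ at the ends of $f$ do not decrease, and no neighbor of these ends acquires a CO.

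If $f$ were empty just before $t$, it would have been empty throughout $(s,t)$. The four O$_2$ arrivals in (G2) would then all have been accepted, and each would have removed a CO next to a given end of $f$. But that end has at most three CO neighbors. Hence $f$ is not empty just before $t$, and by (F) it stays clean. By (G1) the argument can be repeated until the end of the slab. In particular, $e$ stays clean and is never empty just before a CO arrival in $N(e)$.

Take $x,z,w$ as in (G3), with the LH arrival at time $t$ and the O$_2$ arrival at time $s<t+h$. We claim that $w$ is free of CO just after $s$. If $w$ holds CO just before $s$, then by (G1) it did so just before $t$. At that moment $x$ was vacant and $e$ was not empty, so $z$ held O. The LH arrival removes this O, and $e$ remains empty until $s$. The O$_2$ arrival then removes the CO at $w$, which proves the claim.

Thus $\{x,w\}$ is clean at time $s$. The next CO arrival in $N(e)$ is more than $h$ later, so this bond stays clean until the end of the slab. ∎

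Pairs $(e,n)$ in different slabs, or with disjoint sets $N(e)$, depend on disjoint sets of clocks. There is therefore an absolute integer $D$ such that any $j$ pairs contain at least $j/D$ mutually independent ones. All $j$ are then bad with probability at most $q^j$, where

$$q=(C\sqrt y)^{1/D}.$$

We take $y_0$ so small that $q\le1/54$.

Let $(e_i)$ be the consecutive bonds along a lattice line, and call $(e_i,n)$ the *cell* $(i,n)$. A cell $(i,n)$ is *reached* if $n=0$, or if one of $(i-1,n-1)$ and $(i,n-1)$ is reached and good. A cell is *blocked* if it is bad or not reached. The next estimate is Toom's contour argument for the Stavskaya model [13], which we include for completeness.

**Lemma 3.** *Any $m$ consecutive cells at one level $n$ are all blocked with probability at most $2(3q)^m$.*

*Proof.* Consider paths on $\mathbb Z\times\{0,\dots,n\}$ with three kinds of steps:

- up, $(i,l)\to(i,l+1)$;
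- down, $(i,l)\to(i-1,l-1)$;
- right, $(i,l)\to(i+1,l)$, allowed only if the cell $(i,l)$ is bad.

If the cell $(i,l)$ is blocked, there is a path from $(i,l)$ to $(i+1,l)$. This is immediate if the cell is bad. Otherwise $l\ge1$, and both $(i-1,l-1)$ and $(i,l-1)$ are blocked. We then step down, cross these two cells by induction on $l$, and step up.

Joining $m$ such paths and erasing loops gives a self-avoiding path from $(i,n)$ to $(i+m,n)$. For some $a\ge0$ it has $a$ up steps, $a$ down steps, and $a+m$ right steps across distinct bad cells. The probability is therefore at most

$$\sum_{a\ge0}3^{3a+m}q^{a+m}\le2(3q)^m.\qquad∎ \tag{3}$$

*Proof of Theorem 1.* Start the process from the steady state $\mu$, and condition on all arrivals. The desorption marks remain independent of this conditioning. If $(i,n)$ is reached, fix a chain of good cells $(i_l,l)$, $0\le l<n$, leading to $i_n=i$.

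By (G1), no CO arrives in $N(e_{i_l})$ during the last unit of time of slab $l$. If both ends of $e_{i_{l+1}}$ receive desorption marks in that unit, this bond is clean at time $(l+1)T$. Lemma 2 then shows that $e_i$ is clean at time $nT$. These $n$ opportunities are independent, and each succeeds with probability $(1-e^{-\kappa})^2>0$. Letting $n\to\infty$ and using Lemma 3, we obtain

$$\mu(e_1,\dots,e_m\text{ all unclean})\le2(3q)^m. \tag{4}$$

The rest of the proof uses only Eqs. (1) and (4), and is valid for $\kappa=0$ as well.

*Upper bound.* Take $m=2D$, so that the right side of Eq. (4) is at most $Cy$. If $e_1$ is unclean, then either all $m$ bonds are unclean, or an unclean one is adjacent to a clean one. Hence every bond is unclean with probability at most $Cy$, and $\theta_{\rm CO}\le Cy$.

CO can be deposited at $x$ only if a given bond at $x$ is empty or unclean. Flux balance thus gives $\kappa\theta_{\rm CO}\le Cy^2$. Together these bounds give $(y+\kappa)\theta_{\rm CO}\le Cy^2$.

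A bond without O is empty or unclean, so $2\theta_{\rm O}\ge1-Cy$. After decreasing $y_0$, we have $\theta_{\rm O}\ge1/3$. The ER step alone then gives $R_{{\rm CO}_2}\ge py/3$.

*Lower bound.* Let $B$ and $B'$ be the balls of radii 2 and 4 about the origin. Let $E_j$ be the event that $B'$ contains no CO and no empty bond, and that $B$ contains exactly $j$ vacancies. After decreasing $y_0$ again, $\sum_{j=0}^{13}\mu(E_j)\ge1/2$. Each $E_j$ can be left only through a CO arrival, hence at rate at most $Cy$.

For $j\ge1$, let $F_j$ consist of the configurations obtained from $E_j$ by vacating a neighbor $z$ of a vacancy $v\in B$. The event $F_j$ is entered from $E_j$ at rate at least $y$ and is left at rate at most $C$. From $F_j$, an O$_2$ arrival on $\{v,z\}$ leads into $E_{j-1}$. Therefore

$$Cy\,\mu(E_{j-1})\ge b\,\mu(F_j)\ge cy\,\mu(E_j),$$

and so $\mu(E_0)\ge c$.

For $0\le l\le4$, let $H_l$ be the event that the first $l$ neighbors of the origin are vacant and the rest of $B$ holds O. Then $H_0\supset E_0$. For $l\ge1$, the event $H_l$ is entered from $H_{l-1}$ at rate at least $py$ and is left at rate at most $Cy$. Hence $\mu(H_4)\ge cp^4$.

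Let $H_5$ and $H_6$ be the same pattern as $H_4$, but with the origin vacant and holding CO, respectively. The event $H_5$ is entered from $H_4$ at rate at least $y/4$ and is left at rate at most $C$. The event $H_6$ is entered from $H_5$ at rate $y$. It is left at rate at most $Cy+\kappa$, because none of its four vacancies belongs to an empty bond. Thus

$$\theta_{\rm CO}\ge\mu(H_6)\ge cp^4\frac{y^2}{y+\kappa}.\qquad∎$$

We next show that desorption and the ER step together remove all transitions in an explicit region.

**Theorem 2.** *Let $0<y<1$, and suppose that*

$$p>\frac{5+9y}{7+7y},\qquad \kappa>\frac{4(1-y)(2-p)}{p}-y. \tag{5}$$

*Then the model on $\mathbb Z^2$ has exactly one steady state, and local averages converge to it exponentially fast from every initial configuration. Moreover, there is $\lambda>0$, which can be chosen uniformly in a neighborhood of $(y,k,p)$, such that for all $L$*

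$$\chi_L\le\frac{8(1+\kappa)}{\lambda},\qquad \left|\frac{\partial\langle\theta_{\rm CO}\rangle_L}{\partial y}\right|\le\frac6\lambda. \tag{6}$$

*Proof.* We use the path-coupling method of Bubley and Dyer [14], first on the finite lattice. The key is to make a missing O$_2$ molecule cheaper than two missing O atoms. By Eq. (5), we can choose $\delta$ slightly larger than $1-p$ such that

$$1-p<\delta<\frac{2(1-y)}{7(1+y)},\qquad (\kappa+y)(1-\delta)>4(1-y)(1+\delta). \tag{7}$$

Link two admissible configurations $\eta\le\eta'$ if they differ in exactly one of the following ways.

| Link | $\eta$ | $\eta'$ | Length |
|---|---|---|---|
| C | CO at $x$ | $x$ vacant | $1-\delta$ |
| O | $x$ vacant | O at $x$ | $1$ |
| D | bond $\{x,z\}$ empty | O at $x$ and $z$ | $2-\delta$ |

Let $d$ be the resulting shortest-path distance. Any two admissible configurations can be joined through their pointwise minimum. To descend to the minimum, always lower a highest site among those still above it; this preserves admissibility. Consequently, $d$ is at most the sum over sites of $1-\delta$ for CO versus vacant, $1$ for vacant versus O, and $2-\delta$ for CO versus O. A CO arrival or a desorption moves a configuration by at most $1$, and an O$_2$ arrival moves it by at most $2-\delta$.

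Drive two linked configurations with the same clocks. We bound the initial rate of change $\Delta$ of their mean distance. Events not listed below act identically on the two copies and leave a link of the same type.

*Link C.* No neighbor of $x$ holds O.

- A desorption or an LH arrival at $x$ merges the copies.
- An O$_2$ arrival on one of the four bonds at $x$ acts only on $\eta'$, and adds at most $2-\delta$.
- An O$_2$ arrival on one of the twelve other bonds at neighbors of $x$ acts differently on the copies only if it removes the CO at $x$. The copies then differ at one other site, and the distance grows by at most $\delta$.

Hence

$$\Delta_{\rm C}\le-(\kappa+y)(1-\delta)+4b(2-\delta)+12b\delta=-(\kappa+y)(1-\delta)+4(1-y)(1+\delta).$$

*Link O.* No neighbor of $x$ holds CO.

- An ER arrival at $x$ merges the copies.
- An LH arrival at $x$ produces either a link D, or CO versus O at $x$. In both cases the new distance is at most $2-\delta$.
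- An accepted O$_2$ arrival on a bond at $x$, or an LH arrival at a neighbor that removes the O at $x$, makes the copies agree at $x$ and differ at one other site. The distance does not grow.

Hence

$$\Delta_{\rm O}\le-py+(1-\delta)y.$$

*Link D.* None of the six outer neighbors of $\{x,z\}$ holds CO.

- An O$_2$ arrival on $\{x,z\}$ merges the copies.
- An ER arrival at $x$ or $z$ leaves a distance of at most $1$.
- An LH arrival at $x$ or $z$ adds at most $1$.
- An accepted O$_2$ arrival on one of the six adjacent bonds leaves two differing sites, and adds at most $\delta$.
- An LH arrival at a vacant outer neighbor $u$, say of $x$, matters only if it selects $x$ in $\eta'$. If $u$ has no other O neighbor, the copies then differ at $z$ and by a CO at $u$, so the distance is at most $2-\delta$. Otherwise $x$ is selected with probability at most $1/2$, and the distance grows by at most $\delta$.

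Using $1-p(1-\delta)\le2\delta$, we find

$$\Delta_{\rm D}\le-(2-\delta)b-2py(1-\delta)+2y+6b\delta+3y\delta\le-2b+7\delta(b+y).$$

By Eq. (7), all three bounds are negative. So there is $\lambda>0$, independent of $L$, such that each is at most $-\lambda$ times the length of the link.

Let $P_t$ be the semigroup and $\|f\|$ the Lipschitz constant of $f$ with respect to $d$. It suffices to evaluate $\|f\|$ on links, of which there are finitely many. Thus $\|P_sf\|\le(1-\lambda s+o(s))\|f\|$ as $s\to0$, and iteration gives

$$\|P_tf\|\le e^{-\lambda t}\|f\|. \tag{8}$$

For a local function $f$, the values of $P_tf$ at any two configurations therefore differ by at most $2L^2e^{-\lambda t}\|f\|$.

To pass to $\mathbb Z^2$, restrict the initial configuration to a box of side $L$ centered on the support of $f$, vacate its boundary, and make it periodic. Use the same clocks inside the box for both systems. A discrepancy can reach the support of $f$ only through a chain of order $L$ successive clock rings. By the usual finite-speed estimate [15], this has probability $O(e^{-t})$ when $L=\lceil Kt\rceil$ and $K$ is large. On $\mathbb Z^2$, the dependence of $P_tf$ on the initial configuration is thus $O(t^2e^{-\lambda t}+e^{-t})$. This proves uniqueness and exponential convergence.

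Finally, let $M$ be the number of CO molecules on the finite lattice, so that $\|M\|\le2$. Let $\mathcal L$ be the generator and $r(\eta,\zeta)$ the jump rates. The standard identities for a finite Markov chain are

$$\operatorname{Var}M=\int_0^\infty\Big\langle\sum_\zeta r(\eta,\zeta)\,[P_tM(\zeta)-P_tM(\eta)]^2\Big\rangle\,dt,\qquad \partial_y\langle M\rangle=\int_0^\infty\langle(\partial_y\mathcal L)P_tM\rangle\,dt.$$

The total jump rate is at most $(1+\kappa)L^2$, each jump has length at most $2$, and $|(\partial_y\mathcal L)f|\le3L^2\|f\|$. Inserting Eq. (8) gives Eq. (6). ∎

For $p=1$, Eq. (5) reduces to $\kappa>4-5y$. For every $k\ge4/5$ there is therefore no coexistence, no jump in the coverage, and no divergence of $\chi_L$ at any $0<y<1$. In this sense

$$k_c(1)\le 4/5.$$

Flux balance also gives $\kappa\theta_{\rm CO}\le y(1-\theta_{\rm CO})$. At $p=1$, coexistence with a state that is at least half covered by CO thus requires $\kappa\le\min(y,4-5y)\le2/3$, that is, $k\le2/5$.

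### B. Results for $k=0$

Let $\tau_L$ be the time at which an initially empty $L\times L$ lattice becomes fully covered by CO.

**Theorem 3.** *Let $k=0$ and $0<p\le1$.*

*(a) For $0<y\le y_0$, the model on $\mathbb Z^2$ has a translation-invariant steady state that satisfies Eq. (2) with $\kappa=0$. Moreover,*

$$\Pr(\tau_L\le e^{L^2})\le e^{-L^2}.$$

*(b) For $y>2/3$, the CO-poisoned state is the only translation-invariant steady state on $\mathbb Z^2$. Moreover, with $\rho=\min(3y-2,\,py/2)$,*

$$\Pr(\tau_L>t)\le2L^2e^{-\rho t}.$$

Part (b) is the familiar stoichiometric argument (compare Ref. [9]), adapted to the ER step. The new statement is part (a).

*Proof.* (a) Start from the empty lattice, in which every bond is clean. By Lemma 2, if the cell $(i,n)$ is not blocked, then $e_i$ is clean throughout slab $n$. By Lemma 3, Eq. (4) holds for the distribution at every time. Any limit point of the time-averaged distributions is a translation-invariant steady state [15], and it also satisfies Eq. (4). The last part of the proof of Theorem 1 now gives Eq. (2).

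On the finite lattice, put $V=L^2$, and let the $e_i$ be the $V$ bonds of a cycle that visits every site once. If $\tau_L\le nT$, all $V$ cells at level $n$ are blocked. The construction in Lemma 3 then gives a closed path on the cylinder $\mathbb Z_V\times\{0,\dots,n\}$ with horizontal displacement $V$.

Decompose this path into simple cycles. Their displacements are multiples of $V$ that sum to $V$, so one of them has displacement $m\ge V$. Summing Eq. (3) over $m$ and over the starting point, we get

$$\Pr(\tau_L\le nT)\le V(n+1)\sum_{m\ge V}2(3q)^m\le4V(n+1)\,18^{-V}.$$

For $n=\lceil e^V\rceil$ and $V\ge16$, this is at most $e^{-V}$. Since $T\ge1$, the claim follows.

(b) Let $N_{\rm S}$ and $N_{\rm O}$ count the vacancies and the O atoms, and put $W=N_{\rm S}+2N_{\rm O}$. An accepted O$_2$ arrival raises $W$ by two, and an accepted CO arrival lowers it by one. There are at most $2N_{\rm S}$ empty bonds, so

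$$\mathcal LW\le2(1-y)N_{\rm S}-yN_{\rm S}-pyN_{\rm O}\le-\rho W.$$

Thus $\Pr(\tau_L>t)\le\langle W_t\rangle\le2L^2e^{-\rho t}$. The same inequality per site forces both densities to vanish in a translation-invariant steady state on $\mathbb Z^2$. ∎

For every $p>0$, the supremum $y_2(p)$ of the pressures that admit a reactive translation-invariant steady state therefore lies in $[y_0,2/3]$. This establishes a sharp transition at $k=0$.

We turn to the finite-size scaling. Reference [7] found $\max_y\chi_L\sim L^{d'}$ with $d'\approx1.8$ at $k=0$, $p=1$. At $k=0$, however, the finite-lattice steady state is the poisoned one, so $\chi_L=0$. This difficulty is well known for absorbing transitions, and one remedy is to add a weak field that reactivates the system [16,17]. Here desorption plays that role, and the weak-field limit can be found exactly.

**Theorem 4.** *For every $0<p\le1$ and every $L\ge4$,*

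$$\lim_{k\to0^+}\ \sup_y\chi_L=\frac{L^2}{4},\qquad \lim_{k\to0^+}\ \sup_yu_L=\frac23. \tag{9}$$

*Proof.* We first show that, for $y\le1/2$ and all $k>0$,

$$\mu(0<\theta_{\rm CO}<1)\le CL^2\sqrt y. \tag{10}$$

A configuration that contains both a CO and a clean bond has a clean bond adjacent to an unclean one. By Lemma 1, such configurations have probability at most $CL^2y$.

The remaining configurations with $0<\theta_{\rm CO}<1$ form a set $Z$. They have no clean bond, so they consist of CO and at least one isolated vacancy, meaning a vacancy with four CO neighbors. A desorption next to such a vacancy creates a clean bond. Hence

$$\kappa\,\mu(Z)\le\sum_eJ(e)\le208L^2y^2.$$

On the other hand, an isolated vacancy at $x$ disappears at rate at least $y$. It can be created only by a desorption at $x$, or by a clean bond at $x$ becoming unclean. Its probability is thus at most $(\kappa+416y^2)/y$, and

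$$\mu(Z)\le L^2(\kappa/y+416y).$$

Using the first bound for $\kappa\ge y^{3/2}$ and the second otherwise proves Eq. (10).

The mean coverage is continuous in $y$, is at most $y/(y+\kappa)$, and equals $1-k$ at $y=1$. For $k<1/2$ we can therefore choose $y(k)$ with $\langle\theta_{\rm CO}\rangle_L=1/2$.

We must have $y(k)\to0$ as $k\to0$. Otherwise, a subsequence of these steady states would converge to a steady state with $k=0$ and $y>0$, which is poisoned and has coverage one.

By Eq. (10), the distribution of $\theta_{\rm CO}$ at $y(k)$ converges to equal weights at $0$ and $1$. So $m_2\to1/4$ and $m_4\to1/16$. Since always $m_2\le1/4$ and $m_4\ge m_2^2$, Eq. (9) follows. ∎

The steady-state exponent in the limit $k\to0^+$ is thus exactly $d'=2$, also for $p=1$. The value $1.8$ can only describe finite-time or quasi-stationary data. Likewise, on every lattice the peak cumulant exceeds the Ising value $0.61$ for all sufficiently small $k>0$. This does not prove that the infinite system has a first-order transition, because the peak constructed above moves to $y=0$. It shows that these indicators, taken in the steady state at fixed $L$ with $k\to0$, cannot determine the order of the transition.

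## IV. Conclusions

We have proved that the square-lattice ZGB model with an ER step has a true poisoning transition at $k=0$ for every $p>0$. It separates a regime in which the catalyst lives for a time exponential in its area from one in which it is poisoned in logarithmic time. We have determined the order of the low-pressure CO coverage, uniformly in the desorption rate. We have also shown that there is no transition in the region (5), which for $p=1$ includes all $k\ge4/5$. These results turn the two ends of the phase diagram proposed in Ref. [7] into theorems, and Theorem 4 corrects the interpretation of its finite-size exponent.

The bounds are far less sharp than the numerical estimates. The constant $y_0$ is very small, and $4/5$ is far above the simulated values of $k_c$. We have not determined the order of the transition at $k=0$, whether $k_c(p)$ is monotone, or whether $k_c(1)=0$. The reactive states constructed here require $p>0$, so they do not settle the coexistence problem for the original ZGB model.
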